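# Exact Domain Walls at Finite $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct BPS domain walls of the $\mathcal N=2$ $SU(N)$ Yang–Mills theory with a small adjoint mass $m$, at leading order in $m$, for every $N$ and every pair of vacua. The Coulomb layer follows a straight segment in the complex line of Chebyshev curves, and its profile is an integral of hypergeometric functions. We classify the transition regions and prove that exactly one joins this segment at each end. At large $N$, the wall between vacua $k$ steps apart has thickness $\sin(\pi k/N)/4\pi^2m$. The wall between adjacent vacua carries the expected $N$ states, and for large $N$ it has no transverse zero modes.

## 1 Introduction

Domain walls are among the few objects in a confining gauge theory about which exact statements can be made. The $\mathcal N=1$ $SU(N)$ Yang–Mills theory has $N$ vacua, and a BPS wall joining two of them has tension $2|\Delta W|$ [1]. In an effective theory with scalars $\Phi^i$, such a wall obeys
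$$
g_{i\bar\jmath}\,\dot{\bar\Phi}{}^{\bar\jmath}=e^{-i\varphi}\,\partial_iW,\qquad \varphi=\arg\Delta W, \tag{1}
$$
where the dot is the derivative along the normal coordinate $x_3$. The profile thus depends on the Kähler metric. This metric is known when the theory is obtained from the $\mathcal N=2$ theory [2, 3] by adding a small adjoint mass $m$.

Kaplunovsky, Sonnenschein and Yankielowicz [4] studied this regime for $SU(2)$. They found five layers: two confining regions, a Coulomb layer, and two thin transition regions. Artstein, Kaplunovsky and Sonnenschein [5] treated adjacent vacua of $SU(N)$ at large $N$. They started from the scaling trajectory of Douglas and Shenker [6] and corrected it numerically.

Since then, the couplings along that trajectory have been computed at finite $N$ [7], and the periods have been expanded around the origin of moduli space [8]. Acharya and Vafa [9] counted the wall states, finding $\binom Nk$ for vacua $k$ steps apart. To our knowledge, the walls of [5] have not been extended to finite $N>2$ or to non-adjacent vacua.

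In this paper we do both, analytically. We keep the leading-order division into layers used in [4, 5], and obtain the following.

1. For all $N\ge2$ and $1\le k\le N-1$, the Coulomb equations have the exact solution (7), (12).
2. The transition regions form a family labelled by $\mathbb R^{N-1}$, and exactly one of them joins this solution.
3. The thickness is given by (14). For $k=1$ it scales as $1/N$, rather than as the $1/N^2$ found in [5].
4. The wall carries $N$ gauge-field ground states on a torus whenever $\gcd(k,N)=1$.
5. For $k=1$ and large $N$, the wall is isolated at the linearized level.

Section 2 reviews the setting of [5]. Section 3 derives these results in order and ends with the questions that remain.

## 2 The large-$N$ domain wall

We set $\Lambda=1$ and take $m>0$. The Coulomb branch is the family of curves [3]
$$
\Sigma:\quad y^2=P(x)^2-4,\qquad P=\det(x-\phi),\qquad \lambda=\frac{x\,dP}{2\pi y},
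$$
where a constant phase has been dropped from $\lambda$. Up to exact forms, $\delta\lambda=-\delta P\,dx/2\pi y$. Let $a,a^D$ be the periods of $\lambda$ in a symplectic basis, and let $\tau=\partial a^D/\partial a$. The metric is
$$
ds^2=\frac1{4\pi}\,\delta a^\dagger\,\mathrm{Im}\,\tau\;\delta a=\frac{i}{8\pi}\int_\Sigma\delta\lambda\wedge\overline{\delta\lambda}. \tag{2}
$$

The perturbation $W=\frac12Nm\,\mathrm{tr}\,\phi^2$ leaves $N$ vacua. In vacuum $r$, the eigenvalues of $\phi$ are $2e^{i\pi r/N}\cos\frac{\pi(j-1/2)}N$ [6]. At $r=0$, cycles $\gamma_l$ shrink at $x=2\cos\frac{\pi l}N$, for $l=1,\dots,N-1$. We take $a_l=\oint_{\gamma_l}\lambda$ and define vectors $\mathbf e_p$ by
$$
(\mathbf e_p)_l=\sin\frac{\pi pl}N,\qquad \mathbf e_p\cdot\mathbf e_{p'}=\frac N2\,\delta_{pp'} .
$$
To first order in $a$, the superpotential including the light monopoles is
$$
W=N^2m+\sum_l a_l\bigl(\xi_l+\sqrt2\,M_l\tilde M_l\bigr),\qquad \xi=2Nm\,\mathbf e_1. \tag{3}
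$$

As $m\to0$ the layers separate. The Coulomb layer has thickness of order $1/m$. It contains no condensates and is governed by (1) with the metric (2). Up to logarithms, a transition region has thickness $m^{-1/2}$ and $|a|\sim m^{1/2}$. It is governed by (3), with canonical monopole kinetic terms. The condensates cut off the running of $\mathrm{Im}\,\tau$ there [6], and we follow [5] in treating this matrix as constant.

Ref. [5] uses the Fourier modes $t^p$ of the eigenvalues, for which $a\simeq\sum_p\delta t^p\,\mathbf e_p$. It sets $t^{p>1}=0$ in the Coulomb layer, relying on a large-$N$ form of the metric. It then minimizes the energy of the transition region numerically, for $N=51$.

## 3 The finite-$N$ domain wall

### 3.1 Domain Wall: The Exact Trajectory

Put $x=z+u/z$, and define polynomials in $x$ and $u$ by
$$
D_N=z^N+(u/z)^N,\qquad E_n=\frac{z^{n+1}-(u/z)^{n+1}}{z-u/z}.
$$
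They are monic in $x$, of degrees $N$ and $n$. Also $D_N=x^N-Nu\,x^{N-2}+\cdots$ and $\partial_uD_N=-NE_{N-2}$. Therefore
$$
P=D_N(x,u)-N\sum_{p=2}^{N-1}v_p\,E_{N-1-p}(x,u)
$$
defines global coordinates $v_1\equiv u,\ v_2,\dots,v_{N-1}$ on the Coulomb branch. In these coordinates
$$
W=N^2m\,u . \tag{4}
$$

Let $\mathcal L$ be the complex line $v_2=\dots=v_{N-1}=0$. It is the complexified scaling trajectory, with $t^1=2\sqrt u$. The critical values of $D_N$ are $\pm2u^{N/2}$, so a curve on $\mathcal L$ is singular only if $q\equiv u^N$ equals $1$. These $N$ points are the vacua.

On $\mathcal L$, the direction $v_p$ corresponds to the differential
$$
\omega_p=\frac N{2\pi}\,\frac{E_{N-1-p}\,dx}{y},\qquad p=1,\dots,N-1 .
$$
Write $j=N-p$ and $j'=N-p'$. Both $\Sigma$ and the $z$-plane cover the $x$-plane twice, so for $u\ne0$ eq. (2) becomes
$$
g_{p\bar p'}=\frac{N^2}{16\pi^3}\int_{\mathbb C}\frac{d^2z}{|z|^2}\;
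\frac{(z^j-u^jz^{-j})\,\overline{(z^{j'}-u^{j'}z^{-j'})}}{\bigl|(z^N+q\,z^{-N})^2-4\bigr|}. \tag{5}
$$

For $q\neq1$, each of the four terms converges absolutely. The rotation $z\to e^{i\pi/N}z$ preserves the measure and the denominator. It multiplies the four terms by $e^{\pm i\pi(j-j')/N}$ and $e^{\pm i\pi(j+j')/N}$. Since $1\le j,j'\le N-1$, only the terms with phase $e^{\pm i\pi(j-j')/N}$ and $j=j'$ survive. These two are equal, by $z\to u/z$. Hence $g_{p\bar p'}=g_p\,\delta_{pp'}$, with
$$
g_p=\frac{N^2}{8\pi^3}\int_{\mathbb C}\frac{d^2z}{|z|^2}\,\frac{|z|^{2(N-p)}}{\bigl|(z^N+q\,z^{-N})^2-4\bigr|}. \tag{6}
$$
Diagonality extends to $u=0$ by continuity. On the real scaling trajectory, the diagonalization of the couplings goes back to [6, 7]. Related curves were studied in [10].

By (4), $dW$ has only a $u$ component. The BPS equations at a point of $\mathcal L$ therefore read $\dot v_{p>1}=0$ and $g_1\dot u=N^2m\,e^{i\varphi}$. *The BPS flow preserves $\mathcal L$ exactly, for every $N$.* The wall from vacuum $0$ to vacuum $k$ is the chord
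$$
u=1+s\,e^{i\varphi},\qquad \varphi=\frac\pi2+\frac{\pi k}N,\qquad 0\le s\le2\sin\frac{\pi k}N . \tag{7}
$$
Its interior lies in $|u|<1$, where all the curves are smooth.

### 3.2 Computing the Metric: The Wall Profile

Let $\nu=p/2N$. With $x=2\sqrt u\cos\theta$ and $Q=1/q$, we have
$$
\omega_p\propto q^{-\nu}\sin\bigl((N-p)\theta\bigr)\,R\,d\theta,\qquad R=(\cos^2N\theta-Q)^{-1/2}.
$$
Direct differentiation gives
$$
N^{-2}\partial_\theta^2R=4\,\partial_Q\bigl[Q(1-Q)\,\partial_QR\bigr]-R .
$$
Multiply by $\sin((N-p)\theta)$ and integrate by parts around a cycle. The resulting integral $I$ satisfies $\partial_Q[Q(1-Q)\partial_QI]=\nu(1-\nu)I$. So every period $\Pi\propto q^{-\nu}I$ of $\omega_p$ obeys
$$
q(1-q)\,\partial_q^2\Pi+\bigl(2\nu-(2\nu+1)q\bigr)\,\partial_q\Pi-\nu^2\,\Pi=0. \tag{8}
$$

A basis of solutions, holomorphic in $|u|<1$, is
$$
f_\nu=\frac{\Gamma(\nu)^2}{\Gamma(2\nu)}\,F(\nu,\nu;2\nu;q),\qquad
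\tilde f_\nu=\frac{\Gamma(1-\nu)^2}{\Gamma(2-2\nu)}\,u^{N-p}F(1-\nu,1-\nu;2-2\nu;q).
$$
Near $u=1$, both equal $-\log(1-q)+\text{const}+o(1)$. The constants are $2\psi(1)-2\psi(\nu)$ and $2\psi(1)-2\psi(1-\nu)$, where $\psi=\Gamma'/\Gamma$. Their difference is $2\pi\cot\pi\nu$. The solution that is regular and equal to $1$ at $u=1$ is therefore
$$
\Pi_p=\frac{\tan\pi\nu}{2\pi}\,(f_\nu-\tilde f_\nu),
$$
and near $u=1$ it equals $F(\nu,\nu;1;1-q)$.

The periods over the vanishing cycles are regular at $u=1$, where they reduce to residues at $\theta=\pi l/N$. Evaluating these residues gives
$$
\oint_{\gamma_l}\omega_p=(\mathbf e_p)_l\;\Pi_p(u). \tag{9}
$$
In particular, $\delta v_p=\delta t^p$ to first order at the vacuum.

By the Riemann bilinear relation, $g_p$ is a constant Hermitian form in $f_\nu$ and $\tilde f_\nu$. By (6) it depends on $u$ only through $q$, so it has no cross term.

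As $q\to1$, the integral (6) diverges at the $N-1$ nodes. In the $\theta$-plane, node $l$ contributes $\frac{N^2}{8\pi^3}\cdot\frac{\pi}{N^2}\sin^2\frac{\pi pl}N\,\log\frac1{|1-q|}$. Summing over $l$,
$$
g_p\simeq\frac N{16\pi^2}\log\frac1{|1-q|}. \tag{10}
$$
The absence of a squared logarithm fixes the relative coefficient of $|f_\nu|^2$ and $|\tilde f_\nu|^2$, and (10) fixes the overall one:
$$
g_p=\frac{N\tan\pi\nu}{64\pi^3}\Bigl(|f_\nu|^2-|\tilde f_\nu|^2\Bigr). \tag{11}
$$
By (2) and (9), $\mathrm{Im}\,\tau$ has eigenvectors $\mathbf e_p$, with eigenvalues $T_p=8\pi g_p/(N|\Pi_p|^2)$.

Integrating the equation for $u$ along (7) gives the profile:
$$
\boxed{\;x_3(s)=\frac{\tan(\pi/2N)}{64\pi^3Nm}\int_0^s\Bigl(|f_{1/2N}|^2-|\tilde f_{1/2N}|^2\Bigr)\Big|_{u=1+s'e^{i\varphi}}\,ds'\;} \tag{12}
$$
The integrand is positive and has only logarithmic endpoint singularities. So $x_3(s)$ is invertible, and the thickness $w=x_3(2\sin\frac{\pi k}N)$ is finite.

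As a check, take $N=2$. Then $\Pi_1$ is the Legendre function $P_{-1/2}(u)$, and $g_1=P_{-1/2}(u)P_{-1/2}(-u)/8\pi$. The expansion $P_{-1/2}=\frac4\pi\sum_n\frac{(-1)^n}{2n+1}P_n$ gives $\int_{-1}^1P_{-1/2}(u)P_{-1/2}(-u)\,du=\pi$, so $w=1/32m$. In the conventions of [4], the metric is half as large and $W=mu$. Then $w=1/16m$, which is the value $0.0625/m$ found there numerically.

Now let $N$ be large and $\nu=1/2N$. The series coefficients of $f_\nu$ and $\tilde f_\nu$ are $d(n)$ and $d(n+1-2\nu)$, where
$$
d(t)=\frac{\Gamma(t+\nu)^2}{\Gamma(t+1)\,\Gamma(t+2\nu)} .
$$
We have $d(0)=2/\nu+O(\nu)$, and $t\,d(t)=1+O(\nu^2/t)$ for $t\ge\frac12$. Put $L=\bigl|\log|1-q|\bigr|$. Uniformly in the disc, $f_\nu=4N-\log(1-q)+O(1/N)$ and $\tilde f_\nu=O(1+L)$. Hence
$$
g_1=\frac{N^2}{8\pi^2}\left[1-\frac{\log|1-q|}{2N}+O\!\left(\frac{1+L^2}{N^2}\right)\right]. \tag{13}
$$

The function $L$ is bounded except within distance $1/N$ of a vacuum. A chord has length $\ell\ge4/N$ and meets $O(N\ell)$ such neighbourhoods. Each contributes $O(1/N)$ to $\int L^2ds$, so the mean of $L^2$ on the chord is bounded. Uniformly in $k$,
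$$
w=\frac{\sin(\pi k/N)}{4\pi^2m}\,\bigl(1+O(1/N)\bigr). \tag{14}
$$

For $k=1$ this gives $w\simeq1/4\pi Nm$. The same $1/N$ scaling was found in a different model in [11]. Ref. [5] found $1/2\pi N^2m$, because it used $g_1\simeq N/4\pi^2$ in place of (13). The missing factor is the squared norm $N/2$ of $\mathbf e_p$, which also appears in the one-loop coefficient (10). An overall factor in the metric only rescales $x_3$ in the transition region, so the shapes of the profiles plotted in [5] are unaffected.

### 3.3 The Transition Regions: A Convex Problem

Define
$$
b=\sqrt2\,e^{-i\varphi}a,\qquad S_l=-\sqrt2\,M_l\tilde M_l,\qquad G=\frac{\mathrm{Im}\,\tau}{4\sqrt2\,\pi}.
$$
The D-term condition is $|M_l|=|\tilde M_l|$. With it, (1) and (3) give
$$
G\dot b=\xi-\bar S,\qquad \dot S_l=-2\,\bar b_l\,|S_l| . \tag{15}
$$
We allow $G$ to be any constant, real, symmetric, positive matrix such that $\beta=G^{-1}\xi$ has positive entries. By a *transition region* we mean a solution on the whole line with $(b,S)\to(0,\xi)$ as $x_3\to-\infty$, and with $\int_0^\infty|S|\,dx_3<\infty$.

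**Reality.** From (15),
$$
\frac{d}{dx_3}\bigl(\mathrm{Im}\,b\cdot\mathrm{Im}\,S\bigr)=\mathrm{Im}\,S\cdot G^{-1}\,\mathrm{Im}\,S+2\sum_l|S_l|\,(\mathrm{Im}\,b_l)^2\ \ge\ 0 .
$$
Since $G\,\mathrm{Im}\,\dot b=\mathrm{Im}\,S$, the vector $\mathrm{Im}\,b$ is bounded. Thus $\mathrm{Im}\,b\cdot\mathrm{Im}\,S$ is nondecreasing, vanishes at $-\infty$, and is integrable at $+\infty$. It must vanish identically, so $S$ and $b$ are real.

The second equation in (15) keeps $S_l$ from reaching zero. We may therefore write $S_l=\xi_le^{-2h_l}$ and $b=\dot h$, and (15) becomes
$$
(G\ddot h)_l=\xi_l\bigl(1-e^{-2h_l}\bigr). \tag{16}
$$
Since $S$ is integrable at $+\infty$, the limit
$$
\eta=\lim_{x_3\to+\infty}\bigl(\dot h-\beta x_3\bigr)\in\mathbb R^{N-1}
$$
exists. As $\beta_l>0$, each $S_l$ then has a Gaussian tail.

**Uniqueness.** Let $h$ and $\tilde h$ have the same $\eta$, and put $\Delta=h-\tilde h$. At $+\infty$, $\dot\Delta$ has a Gaussian tail and $\Delta$ is bounded. Hence $\Delta\cdot G\dot\Delta$ vanishes at both ends, and
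$$
0=\int dx_3\Bigl[\dot\Delta\cdot G\dot\Delta+\sum_l\xi_l\,(h_l-\tilde h_l)\bigl(e^{-2\tilde h_l}-e^{-2h_l}\bigr)\Bigr].
$$
Every term is nonnegative, so $\Delta=0$.

**Existence.** Given $\eta$, choose a smooth $h^0$ that equals $0$ for $x_3\le0$ and $\frac12\beta x_3^2+\eta x_3$ for $x_3\ge1$. With $h=h^0+\chi$, eq. (16) is the Euler–Lagrange equation of
$$
\mathcal I[\chi]=\int dx_3\Bigl[\tfrac12\,\dot\chi\cdot G\dot\chi+\sum_l\xi_l\,e^{-2h_l^0}\,V(\chi_l)+J\cdot\chi\Bigr],
$$
where
$$
V(t)=t+\tfrac12(e^{-2t}-1)\ge0,\qquad J_l=\xi_l\bigl(1-e^{-2h^0_l}\bigr)-(G\ddot h^0)_l .
$$
We minimize over those $\chi$ for which the first two terms are finite. Such $\chi$ tend to zero at $-\infty$.

The source $J$ vanishes for $x_3\le0$ and has a Gaussian tail. Since $|\chi(x_3)|\le|\chi(0)|+|x_3|^{1/2}\|\dot\chi\|_2$, we get
$$
\Bigl|\int J\cdot\chi\,dx_3\Bigr|\le C\bigl(|\chi(0)|+\|\dot\chi\|_2\bigr).
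$$
On $x_3<0$, half the kinetic term plus the potential term is at least
$$
c\sum_l\Bigl|\int_0^{\chi_l(0)}\sqrt{V(t)}\,dt\Bigr| ,
$$
and this grows at least as fast as $|\chi(0)|^{3/2}$.

Consequently $\mathcal I$ is bounded below, and a minimizing sequence has bounded $\chi(0)$ and $\|\dot\chi\|_2$. A subsequence converges locally uniformly, with weakly convergent derivatives. The first two terms of $\mathcal I$ are lower semicontinuous under this convergence, and the third is continuous. The limit is therefore a minimizer, and it solves (16).

At $-\infty$, $\chi\to0$ and $\ddot\chi\to0$, so $\dot\chi\to0$. At $+\infty$, $\chi=O(x_3^{1/2})$, so $G\ddot\chi=-S$ has a Gaussian tail. Then $\dot\chi$ converges, and its limit is zero because it is square integrable.

*Transition regions are thus in one-to-one correspondence with vectors $\eta\in\mathbb R^{N-1}$.* For a single $U(1)$, this problem was solved by quadrature in [4, 12].

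To match the Coulomb layer, evaluate $G$ at a point of $\mathcal L$ near the vacuum. Then $\mathbf e_1$ is an eigenvector of $G$, so $\beta\propto\mathbf e_1$. The outgoing line $a=e^{i\varphi}(\beta x_3+\eta)/\sqrt2$ lies along the chord (7) precisely when $\eta\propto\beta$. Translations shift $\eta$ along $\beta$. *Up to translation, exactly one transition region joins the Coulomb solution.*

For this solution the modes $p>1$ return to zero with Gaussian tails. Uniqueness also implies the symmetry $l\to N-l$, which was imposed in the numerical work of [5]. The second transition region is the image of the first under the following symmetry of (1):
$$
v_p\to e^{i\pi k(p+1)/N}\,\bar v_p,\qquad x_3\to w-x_3 . \tag{17}
$$
This completes the five layers.

We can also estimate when the layers separate. At large $N$ we have $a\simeq(u-1)\mathbf e_1$ on the chord. By mid-wall, the condensate $S_l$ has decayed with an exponent of order $\sin\frac{\pi l}N\sin^2\frac{\pi k}N\,/m$. For $k\le N/2$, all these exponents are large if $m\ll k^2/N^3$. This is weaker than the condition $m\ll N^{-4}$ needed for the abelian description of the vacua themselves [6].

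### 3.4 Joining the Two Sides: Gauge Fields on the Wall

The cycles $\gamma_l^{(k)}$ that vanish at vacuum $k$ are the images of the $\gamma_l$ under
$$
(x,y,u)\to\bigl(e^{i\pi k/N}x,\ (-1)^ky,\ e^{2\pi ik/N}u\bigr).
$$
This map multiplies $\omega_p$ by $e^{-i\pi kp/N}$, so
$$
\oint_{\gamma_l^{(k)}}\omega_p=(\mathbf e_p)_l\;e^{-i\pi kp/N}\,\Pi_p\bigl(e^{-2\pi ik/N}u\bigr). \tag{18}
$$

The $\omega_p$ are orthogonal. The bilinear relation therefore gives the intersection number of two cycles as
$$
\langle\gamma,\gamma'\rangle=\sum_p\frac1{4\pi g_p}\,\mathrm{Im}\Bigl(\overline{\oint_\gamma\omega_p}\;\oint_{\gamma'}\omega_p\Bigr).
$$
The curves are smooth throughout the open disc, so we may evaluate this at $u=0$. There $\Pi_p^2/4\pi g_p=(4/N)\tan\pi\nu$. Up to an overall sign, the matrix $K_{ll'}=\langle\gamma_l,\gamma^{(k)}_{l'}\rangle$ has eigenvectors $\mathbf e_p$, with eigenvalues
$$
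\kappa_p=2\tan\frac{\pi p}{2N}\,\sin\frac{\pi kp}N . \tag{19}
$$

For $k=1$ these are $4\sin^2\frac{\pi p}{2N}$, so $K$ is the Cartan matrix of $SU(N)$. Its integrality is an independent check on the normalization of (11). For general $k$, the tangents in $\det K$ cancel in pairs. Hence $|\det K|=N$ if $\gcd(k,N)=1$. Otherwise $K$ has $\gcd(k,N)-1$ null vectors.

To interpret $K$, compactify the wall on a two-torus. The zero modes of the photons in the Coulomb layer take values in the Jacobian of $\Sigma$. Each condensate restricts them to the subtorus spanned by its vanishing cycles. When $K$ is invertible, the two subtori meet in $|\det K|$ points, and these label the ground states. For $k=1$ we obtain $N$ states, which is the full count of [9].

### 3.5 Perturbing the Trajectory: Absence of Zero Modes

By section 3.3, a nearby Coulomb trajectory can be joined to the left vacuum if $e^{-i\varphi}a$ becomes real at its left end. The mirror condition holds on the right. We now take $k=1$ and ask whether these conditions allow any linearized deformation besides translation.

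Choose the dual cycles to be $\pm K^{-1}\gamma^{(1)}$. By (9) and (18), on $\mathcal L$ the matrix $\tau$ has eigenvectors $\mathbf e_p$, with eigenvalues
$$
\tau_p=\pm\frac{e^{-2\pi i\nu}\,\Pi_p(e^{-2\pi i/N}u)}{\kappa_p\,\Pi_p(u)},\qquad
\frac{d\tau_p}{du}=\frac{iN}{2\pi}\,\frac{u^{N-1-p}}{(1-q)\,\Pi_p^2}. \tag{20}
$$
The derivative follows from the Wronskian of (8), normalized by (10).

The renormalization group relation of [13] states that $\partial W/\partial a=\mu\,(a^D-\tau a)$ for a constant $\mu$. At the vacuum $|a^D_l|=\frac{2N}\pi\sin\frac{\pi l}N$ [6], so comparison with (3) gives $|\mu|=\pi m$. The Hessian of $W$ is then $-\mu\sum_na_n\,\partial\tau/\partial a_n$.

On $\mathcal L$ we have $a=A\,\mathbf e_1$, with $A=\int_1^u\Pi_1\,du$. The tensor $\partial\tau_{ll'}/\partial a_n$ is totally symmetric, so $\delta\tau\,\mathbf e_1=(d\tau/dA)\,\delta a$. The linearization of $\mathrm{Im}\,\tau\,\dot a=4\pi e^{i\varphi}\,\overline{\partial W/\partial a}$ therefore splits into modes $\delta a=e^{i\varphi}\,Y\,\mathbf e_p$, which obey
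$$
2iT_p\,\dot Y=-\dot\tau_pY+\rho\,\overline{\dot\tau_pY},\qquad
\rho=\frac1{\bar\Pi_1}\left(\Pi_1-\frac{8\pi i\,\bar\mu\,g_1\bar A}{N^2m}\right). \tag{21}
$$
The left boundary condition is $\mathrm{Im}\,Y\to0$. As the system (24) below shows, it selects one real line of solutions for each $p$. For $p=1$ this line is the translation mode.

For $p\ge2$, consider the midpoint of the chord, and there put
$$
\vartheta=\arg Y,\qquad B=\pi\nu+\arg\Pi_p .
$$
A zero mode exists only if the line of values $\delta v_p=e^{i\varphi}Y/\Pi_p$ is invariant under (17). This condition reads
$$
2\vartheta\equiv2B-\pi/N\pmod\pi . \tag{22}
$$
We estimate both sides on the left half of the chord, using the parameter $\sigma=Ns\le\pi$. All constants below are independent of $p$ and of sufficiently large $N$.

On this half, $|q|\le1$ and $0\le\arg q\le\pi$, and $|1-q|$ is comparable to $\sigma$. Euler's integral
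$$
\Pi_p=\frac{\sin\pi\nu}\pi\int_0^1t^{\nu-1}(1-t)^{-\nu}(1-t+tq)^{-\nu}\,dt
$$
shows that
$$
|\Pi_p|\ge\cos\frac{\pi\nu}2,\qquad -\pi\nu\le\arg\Pi_p\le0,\qquad \Pi_p=1+O(\nu^2\sigma).
$$
The region $|z|^N\ge4$ of (6) alone gives $g_p\ge N^2/256\pi^2p$. Hence $T_p\ge c/\nu$.

At the midpoint, (20) gives $\sin2B=4\sin^2(\pi\nu)\,T_p$. Since $0\le B\le\pi\nu$, it follows that $T_p\le C/\nu$ there, and also that $\sin 2B\ge c\nu$.

Now consider the right side of (22). For $\nu$ below a small fixed $\nu_0$, we use $2B=2\pi\nu+O(\nu^2)$ and $\pi/N\le\pi\nu$. For $\nu\ge\nu_0$, we use $\sin2B\ge c\nu_0$ and take $N$ large. In both cases,
$$
\mathrm{dist}\,(2B-\pi/N,\ \pi\mathbb Z)\ge c\,\nu . \tag{23}
$$

It remains to bound $\vartheta$. Let a prime denote $d/d\sigma$. From (20), $\tau_p'=-i/2\pi\sigma+O(1)$. Adding a real constant to $\tau_p$ does not change (21), so we may take $\mathrm{Re}\,\tau_p$ to be uniformly bounded. From (13) and $A=O(\sigma/N)$,
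$$
\epsilon\equiv|1-\rho|\,|\tau_p'|\le\frac{C\,(1+\log^2\sigma)}N,\qquad\text{so}\qquad\int\epsilon\,d\sigma=O(1/N).
$$

In the variables $X_1=\mathrm{Im}\,Y$ and $X_2=\mathrm{Im}(\tau_pY)$, eq. (21) becomes
$$
X_1'=\mathrm{Im}\,\zeta,\qquad X_2'=\mathrm{Im}(\tau_p\zeta),\qquad
\zeta=\frac{i(1-\rho)}{2T_p}\,\overline{\tau_p'Y},\qquad Y=\frac{X_2-\bar\tau_pX_1}{T_p}. \tag{24}
$$
The bounds above give
$$
|X_1'|\le C\epsilon\,\nu\,\bigl(\nu|X_2|+|X_1|\bigr),\qquad |X_2'|\le C\epsilon\,\bigl(\nu|X_2|+|X_1|\bigr).
$$
The coefficients are integrable at $\sigma=0$, and the boundary condition selects the solution with $X(0)=(0,1)$. Gronwall's inequality, applied to $(X_1/\nu^2,X_2)$, yields $X_1=O(\nu^2/N)$ and $X_2=1+O(1/N)$.

At the midpoint we then have $\mathrm{Re}\,Y\ge c\nu$, so $\vartheta=O(\nu/N)$. By (23), condition (22) fails once $N$ is large enough. *For $k=1$ and all sufficiently large $N$, translation is the only zero mode.*

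### 3.6 Conclusion

At leading order in $m$, the five-layer wall can be constructed for every $N$ and every pair of vacua. A discrete rotation makes the metric diagonal on the Chebyshev line, which reduces the Coulomb layer to the single integral (12). The transition regions are fixed by a convex problem. In the regime studied in [5], the resulting wall is isolated and accounts for all $N$ expected states.

Our results hold within the layer approximation of section 2. We have not computed corrections in $m$ or enlarged the range $m\ll\Lambda/N^4$. Isolation has been proved only for adjacent vacua at large $N$. When $\gcd(k,N)>1$ the matrix $K$ is degenerate, and corrections in $m$ may be especially important. Finally, for $2\le k\le N-2$ the count $\binom Nk$ exceeds $N$. This points to further walls that leave $\mathcal L$, which we have not constructed.
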